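# The Gitik–Shelah theorem on the weak hypothesis by an interchange of quantifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gitik and Shelah proved that a natural configuration violating Shelah's Weak Hypothesis is impossible. We give a short proof. Its main step orders one product of cardinals by two filters, one contained in the other, and compares the two cofinalities. This replaces the use of pcf generators and of the transitivity of pcf. The three classical facts that remain are proved from the definitions. The method also gives the finite-gap version of the theorem and the second theorem of Gitik and Shelah.

## 1. Introduction

Shelah's Weak Hypothesis [6] says that for every $\lambda$ there are at most countably many singular $\kappa<\lambda$ with $\operatorname{pp}\kappa\ge\lambda$. The following theorem rules out a natural way of violating it.

**Theorem 1** (Gitik–Shelah [3, Theorem 1]). *Let $\theta=(2^{\aleph_0})^+$. The following cannot all hold.*

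- **(a)** *$\kappa_1<\kappa_*$, $\operatorname{cf}\kappa_1=\aleph_0$ and $\operatorname{cf}\kappa_*\ge\theta$.*
- **(b)** *$\operatorname{pp}\mu=\mu^+$ for all sufficiently large cardinals $\mu<\kappa_1$ of cofinality $\theta$.*
- **(c)** *The cardinals $\kappa<\kappa_*$ with $\operatorname{cf}\kappa=\aleph_0$ and $\operatorname{pp}\kappa>\kappa_*^+$ are unbounded in $\kappa_*$.*
- **(d)** *There are a strictly increasing sequence $\langle\lambda_\alpha:\alpha<\operatorname{cf}\kappa_*\rangle$ of regular cardinals in $(\kappa_1,\kappa_*)$, unbounded in $\kappa_*$, a filter $D$ on $\omega$ containing the cofinite sets, and functions $f_\alpha:\omega\to\mathrm{Reg}\cap[\theta,\kappa_1)$ such that:*
  - *(d1) $\lim_D f_\alpha=\kappa_1$ and $\operatorname{tcf}\prod_m f_\alpha(m)/D=\lambda_\alpha$;*
  - *(d2) $f_\alpha<_D f_\beta$ whenever $\alpha<\beta$;*
  - *(d3) for every regular $\lambda\in(\lambda_\alpha,\lambda_\beta)$ there is $f:\omega\to\mathrm{Reg}\cap[\theta,\kappa_1)$ with $f_\alpha<_D f<_D f_\beta$ and $\operatorname{tcf}\prod_m f(m)/D=\lambda$.*

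**Previous proofs.** The paper [3] contains two proofs, and I know of no others. The first thins out the $f_\alpha$ to a pointwise increasing sequence. It then builds a set $a$ of $\theta$ regular cardinals and analyses a sequence of pcf generators for $a$. The second goes through Theorem 2 of [3], due to Shelah, whose proof also uses generators. Both proofs also use the no-holes theorem and the transitivity theorem, which says that $\operatorname{pcf}(b)\subseteq\operatorname{pcf}(a)$ for progressive $b\subseteq\operatorname{pcf}(a)$.

**What is new.** The contribution is the proof, and specifically Lemma 2. There the generators and the transitivity theorem are replaced by the observation that countably many ordinals below $\theta$ have a common bound. We also need neither a pointwise increasing subsequence nor a reduction to the case $\operatorname{cf}\kappa_*=\theta$.

The proof occupies Section 3. It uses three classical facts, stated in Section 2. Facts B and C are also used in the first proof of [3], and Fact A replaces the thinning step there. Section 4 proves all three, so the paper takes no theorem of pcf theory for granted.

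Section 5 is not needed for Theorem 1. It obtains Theorems 1.5 and 2 of [3] by the same method, again without generators. We do not treat the infinite-gap variants, Theorems 1.6 and 2.4 of [3]. Golshani [4] has recently avoided the general pcf machinery in a different problem, the bounds on $\aleph_\omega^{\aleph_0}$.

## 2. Notation and three classical facts

Filters are proper and regular cardinals are infinite. For a filter $F$ on $I$, we write $\forall^F i\,\varphi(i)$, or "$\varphi(i)$ for $F$-almost all $i$", if $\{i:\varphi(i)\}\in F$. For strict partial orders $P_i$, the order $\prod_iP_i/F$ is the product set with
$$g<_F h\iff\forall^F i\ \ g(i)<h(i).$$
We freely change functions and factors on $F$-null sets.

A *scale* in a partial order $P$ is a strictly increasing cofinal sequence of regular length. If there is one, its length is unique and is called $\operatorname{tcf}P$. An ultraproduct of nonzero limit ordinals always has a scale. Two remarks are immediate.

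- **(S1)** A scale modulo $F$ is a scale modulo every filter containing $F$.
- **(S2)** If $\operatorname{tcf}P_i=\tau_i$ for all $i$ and $\operatorname{tcf}\prod_i\tau_i/F=\nu$, then $\operatorname{tcf}\prod_iP_i/F=\nu$. To see this, identify each $\tau_i$ with a scale in $P_i$.

Ordinals $\rho_i<\mu$ *tend to $\mu$ along $F$* if $\forall^F i\ \rho_i>\gamma$ for each $\gamma<\mu$. For singular $\mu$, $\operatorname{pp}\mu$ is the supremum of the cardinals $\operatorname{tcf}\prod_{i\in I}\rho_i/U$, where $|I|\le\operatorname{cf}\mu$, $U$ is an ultrafilter on $I$, and the $\rho_i<\mu$ are regular and tend to $\mu$ along $U$.

The following facts belong to Shelah's basic theory [5]; see also [1, 2].

**Fact A** (least upper bounds). *Let $U$ be an ultrafilter on $\omega$ and let $\nu>2^{\aleph_0}$ be regular. Every $<_U$-increasing sequence $\langle g_\xi:\xi<\nu\rangle$ of ordinal functions has a least upper bound $g$. That is, $g_\xi<_U g$ for all $\xi$, and every $h<_U g$ satisfies $h<_U g_\xi$ for some $\xi$. The values of $g$ may be taken to be nonzero limit ordinals, and $\operatorname{tcf}\prod_n\operatorname{cf}g(n)/U=\nu$.*

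**Fact B** (no holes). *Let $U$ be an ultrafilter on $\omega$, let $\lambda\ge2^{\aleph_0}$ be a cardinal, and let $\tau_n>\lambda^+$ be regular for $n<\omega$. If $\nu$ is regular and $\lambda^+<\nu\le\operatorname{tcf}\prod_n\tau_n/U$, then there are regular $\sigma_n\in(\lambda,\tau_n]$ with $\operatorname{tcf}\prod_n\sigma_n/U=\nu$.*

**Fact C** (scales). *Let $\mu$ be singular and let $F$ be a filter on a set $I$ with $|I|\le\operatorname{cf}\mu$. Let $P=\prod_i\rho_i/F$, where the $\rho_i<\mu$ are regular and tend to $\mu$ along $F$. If $\operatorname{pp}\mu=\mu^+$, then $\operatorname{tcf}P=\mu^+$.*

*More generally, every subset of $P$ of size at most $\mu$ is bounded, and if $\operatorname{pp}\mu\le\mu^{+k}$ with $1\le k<\omega$, then $P$ has a cofinal subset of size at most $\mu^{+k}$.*

## 3. Proof of Theorem 1

Fix an ultrafilter $D$ on $\omega$ and limit cardinals $\mu_m$ for $m<\omega$. Call a regular cardinal $\nu$ *persistent* if for every $b\in\prod_m\mu_m$ there are an ultrafilter $U$ on $\omega$ and regular cardinals $\rho_{nm}\in[b(m),\mu_m)$, for $n,m<\omega$, such that
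$$\operatorname{tcf}\ \prod_n\Big(\prod_m\rho_{nm}/D\Big)\Big/U=\nu .$$

**Lemma 2** (interchange). *Let $\theta$ be regular and uncountable. Suppose each $\mu_m$ is singular of cofinality $\theta$, with $\operatorname{pp}\mu_m=\mu_m^+$. If $\nu>\theta$ is persistent, then $\nu=\operatorname{tcf}\prod_m\mu_m^+/D$.*

*Proof.* For each $m$ let $\langle b_\alpha(m):\alpha<\theta\rangle$ be increasing and cofinal in $\mu_m$. Let $U_\alpha$ and $\rho_{\alpha nm}$ witness persistence for $b_\alpha$, and put
$$Q=\prod_{(\alpha,n,m)\in\theta\times\omega\times\omega}\rho_{\alpha nm}.$$
Write $\forall^*\alpha$ for "for all sufficiently large $\alpha<\theta$". Define two filters on the index set:
$$\begin{aligned}
X\in F_1&\iff \forall^D m\ \ \forall^*\alpha\ \ \forall n\quad(\alpha,n,m)\in X,\\
X\in F_2&\iff \forall^*\alpha\ \ \forall^{U_\alpha}n\ \ \forall^D m\quad(\alpha,n,m)\in X.
\end{aligned}$$
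If $X\in F_1$, the countably many thresholds for $\alpha$ have a common bound below $\theta$. Hence $F_1\subseteq F_2$.

The order $Q/F_1$ is $\prod_mP_m/D$, where $P_m$ is $\prod_{\alpha,n}\rho_{\alpha nm}$ modulo the filter given by $\forall^*\alpha\,\forall n$. Along this filter the $\rho_{\alpha nm}$ tend to $\mu_m$, so $\operatorname{tcf}P_m=\mu_m^+$ by Fact C. By (S2),
$$\operatorname{tcf}Q/F_1=\operatorname{tcf}\prod_m\mu_m^+/D .$$

The order $Q/F_2$ is the product over $\alpha<\theta$, modulo the cobounded filter, of the orders $\prod_n(\prod_m\rho_{\alpha nm}/D)/U_\alpha$. Each of these has true cofinality $\nu$. Since $\nu>\theta$ is regular, the constant functions form a scale in $\prod_{\alpha<\theta}\nu$. By (S2),
$$\operatorname{tcf}Q/F_2=\nu .$$

By (S1) the two true cofinalities are equal. ∎

*Proof of Theorem 1.* Assume (a)–(d). By (S1) we may extend $D$ to an ultrafilter. By (a) and (c) we may pass to a subsequence $\langle\lambda_\alpha,f_\alpha:\alpha<\theta\rangle$ such that each interval $(\lambda_\alpha,\lambda_{\alpha+1})$ contains a cardinal $\kappa$ as in (c). This subsequence satisfies (d1)–(d3). It need not be cofinal in $\kappa_*$.

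Let $\bar\mu=\langle\mu_m:m<\omega\rangle$ be the least upper bound of $\langle f_\alpha:\alpha<\theta\rangle$ given by Fact A. The following hold for $D$-almost all $m$.

- $\mu_m$ is a cardinal, because $m\mapsto|\mu_m|$ is also an upper bound.
- $\operatorname{cf}\mu_m=\theta$, because $\operatorname{tcf}\prod_m\operatorname{cf}\mu_m/D=\theta$. Indeed, a countable product of cardinals below $\theta$ has size at most $2^{\aleph_0}$, and in a product of regular cardinals above $\theta$ any $\theta$ functions are bounded.
- $\theta\le f_0(m)<\mu_m<\kappa_1$. The last inequality holds because the constant $\kappa_1$ is an upper bound and $\operatorname{cf}\kappa_1\ne\theta$.
- $\operatorname{pp}\mu_m=\mu_m^+$, by (b) and $\lim_Df_0=\kappa_1$.

After a change on a null set, the hypotheses of Lemma 2 hold for all $m$. So at most one cardinal above $\theta$ is persistent. We reach a contradiction by showing that both $\kappa_*^+$ and $\kappa_*^{++}$ are persistent.

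Let $\nu$ be either of them, and let $b\in\prod_m\mu_m$. Choose $\alpha<\theta$ with $b<_Df_\alpha$, and then $\kappa\in(\lambda_\alpha,\lambda_{\alpha+1})$ as in (c). By the definition of $\operatorname{pp}\kappa$, there are an ultrafilter $U$ on $\omega$ and regular $\tau_n\in(\lambda_\alpha^+,\kappa)$ with $\operatorname{tcf}\prod_n\tau_n/U\ge\kappa_*^{++}$. Fact B gives regular $\sigma_n\in(\lambda_\alpha,\lambda_{\alpha+1})$ with $\operatorname{tcf}\prod_n\sigma_n/U=\nu$.

By (d3), for each $n$ there are regular $\rho_{nm}$ with $\operatorname{tcf}\prod_m\rho_{nm}/D=\sigma_n$ and
$$b<_Df_\alpha<_D\langle\rho_{nm}:m<\omega\rangle<_Df_{\alpha+1}<_D\bar\mu .$$
Changing each of these sequences on a $D$-null set, we may assume that $\rho_{nm}\in[b(m),\mu_m)$ for all $n$ and $m$. By (S2), $U$ and the $\rho_{nm}$ are the required witnesses for $b$. ∎

## 4. Proofs of the classical facts

These proofs are adaptations of standard arguments [1, 2, 5]. The proof of Fact B uses the weak-square device usually credited to Silver. The proof of Fact C is a shortened form of Shelah's construction of universal sequences. All suprema of functions are pointwise.

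**Proof of Fact A.** Let $\chi$ be a large regular cardinal. Take $M\prec H(\chi)$ of size $2^{\aleph_0}$, closed under $\omega$-sequences and containing $U$ and the given sequence. Choose $\zeta<\nu$ above $M\cap\nu$, and let $g(n)$ be the least ordinal in $M$ that is at least $g_\zeta(n)$. Then $g\in M$.

If $\xi\in M\cap\nu$, then $g_\xi<_Ug_\zeta\le g$. If $h\in M$ and $h<_Ug$, then $h<_Ug_\zeta$, because the values of $h$ lie in $M$. So $M$ contains no counterexample to $g$ being a least upper bound, and by elementarity there is none.

Almost every $g(n)$ is a nonzero limit ordinal, since $g-1<_Ug_\xi<_Ug$ is impossible. The $g_\xi$ give a scale in $\prod_ng(n)/U$, and the last assertion follows from (S2). ∎

**Proof of Fact B.** We may assume that $\nu<\operatorname{tcf}\prod_n\tau_n/U$, so that any $\nu$ functions in this product are bounded. For each $\delta<\nu$ of cofinality $\lambda^+$, fix a cofinal set $C_\delta\subseteq\delta$ of size $\lambda^+$. Recursively choose a $<_U$-increasing sequence $\langle g_\xi:\xi<\nu\rangle$ in $\prod_n\tau_n$ such that
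$$h_{\delta,\xi}:=\sup\{g_\eta:\eta\in C_\delta\cap\xi\}<_Ug_\xi\qquad\text{for all such }\delta .$$
The functions $h_{\delta,\xi}$ lie in the product because $\tau_n>\lambda^+$.

Let $g$ be the least upper bound from Fact A. Then $g(n)\le\tau_n$ for almost all $n$. It suffices to show that $\operatorname{cf}g(n)>\lambda$ for almost all $n$, since we may then take $\sigma_n=\operatorname{cf}g(n)$ outside a null set.

Otherwise we may assume that each $g(n)$ has a cofinal subset $S_n$ of size at most $\lambda$. For each $\xi<\nu$ choose $s_\xi\in\prod_nS_n$ and $\xi'<\nu$ with
$$g_\xi<_Us_\xi<_Ug_{\xi'} .$$
Take $\delta<\nu$ of cofinality $\lambda^+$ that is closed under $\xi\mapsto\xi'$. As $\xi$ increases to $\delta$, the functions $h_{\delta,\xi}$ are pointwise nondecreasing with supremum $h_{\delta,\delta}$. Since $\operatorname{cf}\delta>\lambda$, there is a single $\xi<\delta$ such that
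$$S_n\cap h_{\delta,\xi}(n)=S_n\cap h_{\delta,\delta}(n)\qquad\text{for all }n .$$
For $\eta\in C_\delta$ above $\xi'$ we have $s_\xi<_Ug_\eta\le h_{\delta,\delta}$. Hence $s_\xi<_Uh_{\delta,\xi}<_Ug_\xi$, contrary to the choice of $s_\xi$. ∎

**Proof of Fact C.** Let $\theta=\operatorname{cf}\mu$. We may assume that $\rho_i>\theta^+$ for all $i$.

If $G\subseteq P$ and $|G|<\mu$, then $\sup_{g\in G}(g(i)+1)<\rho_i$ for almost all $i$, so $G$ is bounded. A set of size $\mu$ is a union of $\theta$ such sets, and we can bound their bounds. So all sets of size at most $\mu$ are bounded.

Now let $\operatorname{pp}\mu\le\mu^{+k}$. For every ultrafilter $U\supseteq F$, the true cofinality of $\prod_i\rho_i/U$ is then one of $\mu^+,\dots,\mu^{+k}$. Suppose that $P$ has no cofinal subset of size at most $\mu^{+k}$.

For any nonempty $G\subseteq P$ of size at most $\mu^{+k}$, there are $h\in P$ and an ultrafilter $U\supseteq F$ with $g\le_Uh$ for all $g\in G$. To see this, close $G$ under finite maxima and take $h$ that is not $<_F$ any member of $G$. The sets $\{i:g(i)\le h(i)\}$, for $g\in G$, meet every member of $F$ and are closed under finite intersections. Together with $F$ they extend to an ultrafilter $U$.

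We can therefore choose recursively, for $\varepsilon<\theta^+$, first a function $h_\varepsilon\in P$ and an ultrafilter $U_\varepsilon\supseteq F$ such that
$$\sup_{\eta<\varepsilon}g^\eta_\xi\le_{U_\varepsilon}h_\varepsilon\qquad\text{for all }\xi<\mu^{+k},$$
and then a scale $\langle g^\varepsilon_\xi:\xi<\nu_\varepsilon\rangle$ modulo $U_\varepsilon$. Undefined terms are omitted from the supremum.

Put $h=\sup_{\varepsilon<\theta^+}h_\varepsilon\in P$. On some $E\subseteq\theta^+$ of size $\theta^+$ the value $\nu_\varepsilon$ is constant. This value is regular and exceeds $\theta^+$, so a single $\xi$ satisfies $h<_{U_\varepsilon}g^\varepsilon_\xi$ for all $\varepsilon\in E$. For $\varepsilon\in E$ pick $i_\varepsilon\in I$ with
$$\sup_{\eta<\varepsilon}g^\eta_\xi(i_\varepsilon)\le h(i_\varepsilon)<g^\varepsilon_\xi(i_\varepsilon).$$
If $\eta<\varepsilon$ are in $E$, then $g^\eta_\xi$ exceeds $h$ at $i_\eta$ but not at $i_\varepsilon$. So the $i_\varepsilon$ are distinct, contrary to $|I|\le\theta$.

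Finally let $k=1$. Enumerate a cofinal set as $\langle p_\xi:\xi<\mu^+\rangle$. Choosing each $q_\xi$ above $p_\xi$ and all earlier $q_\eta$ gives a scale of length $\mu^+$. ∎

## 5. Finite gaps and the second theorem

**Lemma 3.** *In Lemma 2, assume only that $\operatorname{pp}\mu_m\le\mu_m^{+k}$ for all $m$, where $1\le k<\omega$. Then every persistent $\nu>\theta$ equals $\operatorname{tcf}\prod_m\mu_m^{+\ell}/D$ for some $\ell\in\{1,\dots,k\}$.*

*Proof.* Define $Q=\prod_mP_m$ and $F_1\subseteq F_2$ as before. As before, $Q/F_2$ has a scale $\langle q_\xi:\xi<\nu\rangle$.

An *$\ell$-box* is a set $\prod_mG_m$ with $\emptyset\ne G_m\subseteq P_m$ and $|G_m|\le\mu_m^{+\ell}$ for all $m$. By Fact C, every $0$-box is bounded and some $k$-box is cofinal. This holds modulo $F_1$, and hence modulo $F_2$. Let $\ell$ be least such that some $\ell$-box $B=\prod_mG_m$ is unbounded modulo $F_2$. Then $1\le\ell\le k$.

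Write $G_m=\{g^m_\zeta:\zeta<\mu_m^{+\ell}\}$, allowing repetitions. For $x\in\prod_m\mu_m^{+\ell}$, the set
$$B_x=\prod_m\{g^m_\zeta:\zeta\le x(m)\}$$
is an $(\ell-1)$-box. So there is a least $\varphi(x)<\nu$ such that $q_{\varphi(x)}$ bounds $B_x$ modulo $F_2$.

If $x\le_Dy$, then every member of $B_x$ agrees with a member of $B_y$ for $D$-almost all $m$, and hence modulo $F_2$. Thus $\varphi(x)\le\varphi(y)$. The sets $B_x$ cover $B$, so $\varphi$ is unbounded in $\nu$. Restricting $\varphi$ to a scale gives a nondecreasing unbounded map from $\operatorname{tcf}\prod_m\mu_m^{+\ell}/D$ to $\nu$. These two regular cardinals are therefore equal. ∎

**Corollary 4** ([3, Theorem 1.5]). *Let $1\le k<\omega$. Theorem 1 remains true with $\operatorname{pp}\mu\le\mu^{+k}$ in (b) and $\operatorname{pp}\kappa>\kappa_*^{+k}$ in (c).*

*Proof.* The proof of Theorem 1 shows that all of $\kappa_*^{+1},\dots,\kappa_*^{+(k+1)}$ are persistent. Lemma 3 allows at most $k$ such cardinals. ∎

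For the last theorem, fix cardinals $\kappa_1<\kappa_*$, an integer $k\ge1$ and an ordinal $\gamma\ge1$. For a set $R\subseteq\mathrm{Reg}\cap[\kappa_1,\kappa_*)$, let $W(R)$ be the set of cardinals $\kappa_*^{+\beta}$, with $\beta\le\gamma$, that lie in $\operatorname{pcf}(a)$ for some countable $a\subseteq R$. Equivalently, they equal $\operatorname{tcf}\prod_n\tau_n/U$ for some $\tau_n\in R$ and some ultrafilter $U$ on $\omega$. Call $R$ *thin* if $|W(R)|\le k$.

For an ultrafilter $D$ on $\omega$ and sets of ordinals $J_m$, put
$$R_D\langle J_m\rangle=\Big\{\operatorname{tcf}\prod_m\rho_m/D:\ \rho_m\in J_m\cap\mathrm{Reg}\text{ for all }m\Big\}\cap[\kappa_1,\kappa_*).$$

**Theorem 5** (Shelah [3, Theorem 2]). *Let $\gamma<\theta<\kappa_0<\kappa_1$, where $\kappa_0$ is a cardinal, $\theta$ is regular, and $|\alpha|^{\aleph_0}<\theta$ for all $\alpha<\theta$. Assume that $\operatorname{cf}\kappa_1=\aleph_0$, that $\operatorname{pp}\kappa_1\ge\kappa_*^{+\gamma}$, and that $\operatorname{pp}\mu\le\mu^{+k}$ for all cardinals $\mu\in(\kappa_0,\kappa_1)$ of cofinality $\theta$.*

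1. *Let $D$ be an ultrafilter on $\omega$, and let $\sigma_m\in(\kappa_0,\kappa_1)$ be limit cardinals of cofinality at least $\theta$. Then there are $b(m)\in(\kappa_0,\sigma_m)$ such that $R_D\langle[b(m),\sigma_m)\rangle$ is thin.*
2. *$\mathrm{Reg}\cap[\kappa_1,\kappa_*)$ is a union of fewer than $\theta$ thin sets.*
3. *For every ultrafilter $D$ on $\omega$, there is a partition of $\mathrm{Reg}\cap[\kappa_0,\kappa_1)$ into fewer than $\theta$ intervals such that $R_D\langle J_m\rangle$ is thin for every sequence $\langle J_m:m<\omega\rangle$ of pieces. There are fewer than $\theta$ such sequences.*

Part (1) is where [3] uses generators. The deduction of (2) and (3) from (1) follows [3].

*Proof.* (1) For $b\in\prod_m(\kappa_0,\sigma_m)$ put $W_b=W(R_D\langle[b(m),\sigma_m)\rangle)$. This set shrinks as $b$ grows pointwise. It has fewer than $\theta$ possible members and $\operatorname{cf}\sigma_m\ge\theta$. So there is a cardinal-valued $b_0$ with $W_b=W_{b_0}$ for all $b\ge b_0$.

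By (S2), each $\nu\in W_b$ equals $\operatorname{tcf}\prod_n(\prod_m\rho_{nm}/D)/U$ for some $U$ and some countable array of regular cardinals $\rho_{nm}\in[b(m),\sigma_m)$. We can therefore continue $b_0$ to a pointwise strictly increasing sequence $\langle b_\alpha:\alpha<\theta\rangle$ of cardinal-valued functions in $\prod_m\sigma_m$ with the following property. For every $\alpha$, each $\nu\in W_{b_0}$ has such an array with $\rho_{nm}\in[b_\alpha(m),b_{\alpha+1}(m))$.

Put $\mu_m=\sup_\alpha b_\alpha(m)$. This is a singular cardinal of cofinality $\theta$ in $(\kappa_0,\kappa_1)$. Every member of $\prod_m\mu_m$ lies pointwise below some $b_\alpha$, so every $\nu\in W_{b_0}$ is persistent. By Lemma 3, $|W_{b_0}|\le k$.

(3) Take $M\prec H(\chi)$ containing all the parameters, closed under $\omega$-sequences, with $|M|<\theta$ and $M\cap\theta\in\theta$. For regular $\rho\in[\kappa_0,\kappa_1)\setminus M$, let $\rho^*$ be the least ordinal of $M$ above $\rho$. It is a limit cardinal, since otherwise the largest cardinal below it would lie in $M\cap[\rho,\rho^*)$. Its cofinality is at least $\theta$, since otherwise $M\cap\rho^*$ would be cofinal in it. In particular $\rho^*<\kappa_1$.

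Partition $\mathrm{Reg}\cap[\kappa_0,\kappa_1)$ into the singletons of its members that lie in $M$ and the fibres of $\rho\mapsto\rho^*$. These pieces are intervals of regular cardinals, and there are at most $|M|^{\aleph_0}<\theta$ sequences of pieces.

Given a sequence $\langle J_m\rangle$ of pieces, we may change it on a $D$-null set so that all the pieces are of the same kind. For singletons, $R_D\langle J_m\rangle$ has at most one member and is thin. Otherwise $J_m$ is the fibre over some $\sigma_m\in M$. Then $\langle\sigma_m:m<\omega\rangle\in M$, so $M$ contains a function $b$ as in (1). As $b(m)\in M\cap\sigma_m$, we have $J_m\subseteq[b(m),\sigma_m)$. Hence $R_D\langle J_m\rangle$ is thin.

(2) Since $\operatorname{pp}\kappa_1>\kappa_*$, there are an ultrafilter $D$ on $\omega$ and regular $\tau_m\in(\kappa_0^+,\kappa_1)$ with $\operatorname{tcf}\prod_m\tau_m/D>\kappa_*$. By Fact B, every regular cardinal in $[\kappa_1,\kappa_*)$ equals $\operatorname{tcf}\prod_m\rho_m/D$ for some regular $\rho_m\in(\kappa_0,\kappa_1)$. So the thin sets given by (3) for this $D$ cover $\mathrm{Reg}\cap[\kappa_1,\kappa_*)$. ∎
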